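\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\Curves}{\mathcal{C}}
\newcommand{\Discs}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{Shortest Geodesics and an Erd\H{o}s--R\'enyi Type Law\\
for Random Heegaard Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the systole of a random Heegaard splitting of fixed genus,
obtained from $n$ steps of a random walk, is of order $1/\log^2 n$ with
probability tending to one. Only the upper bound was known. More precisely,
its ratio to the systole of the mapping torus of the same mapping class tends
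to one in probability. We then show that along almost every trajectory the
systole of the splitting is infinitely often as small as a negative power of
$n$, and that the optimal power is the inverse of a tail exponent. Consequently
it obeys no strong law of large numbers, whatever the normalization. This
answers a question of Viaggi in the negative for this invariant. The main tool
is a Dehn filling argument which needs no geometric model of the two
handlebodies.
\end{abstract}

\section{Introduction and results}

Random Heegaard splittings were introduced by Dunfield and Thurston \cite{DT}.
Let $S$ be the boundary of a handlebody of genus $g\ge2$, and let $\Discs$ be
the set of essential simple closed curves of $S$ which bound discs in it. An
element $\phi$ of the mapping class group $\Mod$ defines two closed
3-manifolds. One is its mapping torus $T(\phi)$. The other, $N(\phi)$, is
obtained by attaching to the two sides of $S$ the handlebodies with disc sets
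$\Discs$ and $\phi\Discs$.

Throughout the paper, $\mu$ is a symmetric probability measure whose support is
finite and generates $\Mod$. The steps $s_1,s_2,\ldots$ are independent with
law $\mu$, and
$$
w_n=s_1\cdots s_n\;,\qquad N_n=N(w_n)\;,\qquad T_n=T(w_n)\;.
$$
Maher \cite{Ma10,Ma11} proved that $N_n$ and $T_n$ are hyperbolic with
probability tending to one. Their geometry has been studied in detail since
then. The volume divided by $n$ converges almost surely, to the same constant
in both models \cite{Vi}. With probability tending to one, the diameter of
$N_n$ is of order $n$ \cite{FSV} and its spectral gap is of order $n^{-2}$
\cite{HV}.

We are concerned with the systole $\sys M$, the length of the shortest closed
geodesic of $M$. We put $\sys M=1$ when $M$ is not hyperbolic. Confirming a
conjecture of Rivin \cite{Ri}, Sisto and Taylor \cite{ST} showed that for some
$C_0>0$
\begin{equation}\label{ST}
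\lim_{n\to\infty}\Prob\left(\frac{C_0^{-1}}{\log^2n}\le\sys T_n\le
\frac{C_0}{\log^2n}\right)=1\;.
\end{equation}
Feller, Sisto and Viaggi \cite{FSV} obtained the same upper bound for $N_n$ and
left the lower bound open. The difficulty is that the model manifolds used for
surface groups do not describe the two handlebodies.

Our first result gives the missing bound in a sharper form.

\begin{theorem}\label{t1}
For every $g\ge2$ and every $\mu$ as above,
$$
\frac{\sys N_n}{\sys T_n}\longrightarrow1\qquad\text{in probability.}
$$
In particular \eqref{ST} holds for $N_n$, with $2C_0$ in place of $C_0$.
\end{theorem}

The two models nevertheless have very different deviations. We will see that
$\Prob(\sys T_n<1/n)$ decays faster than any power of $n$. For Heegaard
splittings the lower tail is polynomial.

\begin{theorem}\label{t2}
There are constants $c,C>0$ such that, for all large $n$ and all $\eps$ with
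$1/n\le\eps\le c/\log^2n$,
$$
\eps^{C}\le\Prob\big(\sys N_n<\eps\big)\le\eps^{c}\;.
$$
\end{theorem}

It follows that the exponent
\begin{equation}\label{beta}
\beta=\liminf_{n\to\infty}\frac{-\log\Prob(\sys N_n<1/n)}{\log n}
\end{equation}
is positive and finite.

In the last section of \cite{Vi}, Viaggi asks whether other invariants of $N_n$
and $T_n$, the systole among them, satisfy a strong law as the volume does.
That is, does the invariant divided by some deterministic $f(n)$ converge
almost surely to a positive constant? Theorem \ref{t1} points to
$f(n)=1/\log^2n$ for $\sys N_n$. The almost sure behaviour is in fact governed
by rare runs of logarithmic length, as in the Erd\H{o}s--R\'enyi law \cite{ER}.

\begin{theorem}\label{t3}
Almost surely
\begin{equation}\label{law}
\limsup_{n\to\infty}\frac{\log(1/\sys N_n)}{\log n}=\frac1\beta\;.
\end{equation}
Moreover there is a constant $C>0$ such that almost surely
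\begin{equation}\label{envelope}
C^{-1}\le\limsup_{n\to\infty}\,(\log^2n)\sys N_n\le C\;,\qquad
\liminf_{n\to\infty}\,(\log^2n)\sys T_n\ge C^{-1}\;.
\end{equation}
For every positive sequence $f(n)$, the probability that $\sys N_n/f(n)$ has a
limit in $(0,\infty)$ is zero.
\end{theorem}

\noindent{\bf Remarks}.

\noindent 1. Viaggi also asks specifically whether $(\log^2n)\sys T_n$
converges. We do not settle this. By Theorem \ref{t1}, the question of
convergence in probability is the same for the two models. We do not compute
$\beta$, nor do we prove that the lower limit in \eqref{beta} is a limit.

\noindent 2. The polynomially short geodesics that we construct are cores of a
handle. A word of length $k$ supported in a one-holed torus can change the
filling slope on such a core by an amount exponential in $k$. This is the
familiar Fibonacci growth of layered solid tori, which also appears in the
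census manifolds of smallest systole \cite{GHHT}. The construction only works
at an end of the word $s_1\cdots s_n$. It is therefore unlikely at a given
time, but the walk has a new end at every step.

\noindent 3. The idea of viewing $N_n$ as a long Dehn filling of a union of
maximally cusped pieces is due to \cite{FSV}, where the slopes are shown to be
long by controlling the geometry of the handlebodies. We instead let the
handlebody be arbitrary, and wait until the walk performs a bounded twist
chosen as a function of it. Slopes are computed as differences of horocyclic
coordinates \cite{Kr}, as in work of Bromberg and Magid on deformation spaces
\cite{Br,Mag}.

\bigskip

Section 2 decomposes $N_n$ and $T_n$ into pieces and proves Theorem \ref{t1}.
Section 3 contains the construction of very short geodesics and the proofs of
the other two theorems. The deterministic geometric lemmas are proved in
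Appendix \ref{A}. In Appendix \ref{B} we turn \eqref{ST} into an exponential
estimate for a single piece.

The letters $c,C$ stand for positive constants that may change from line to
line. They depend only on $g$, on $\mu$ and on a number $J\in(1,2]$, which is
arbitrary in Section 2 and equal to $2$ in Section 3. We write $A\asymp B$ for
$cB\le A\le CB$.

\section{Comparison with the mapping torus}

Let $\Curves$ be the curve graph of $S$ and $d$ its distance. The distance
between two sets is the least distance between their elements. Fix a pants
decomposition $P=\{\gamma_1,\ldots,\gamma_p\}$, where $p=3g-3$, and take
$o=\gamma_1$ as base point of $\Curves$. We write $|\phi|$ for the word length
of $\phi$.

We use two kinds of {\em pieces}. If $d(P,\phi P)\ge4$, let $Q(\phi)$ be
$S\times[0,1]$ with $P\times\{0\}$ and $\phi P\times\{1\}$ removed. If
$d(P,\phi\Discs)\ge4$, let $H(\phi)$ be the handlebody lying above $S$ with
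disc set $\phi\Discs$, with $P$ removed from its boundary. The corresponding
pared manifolds are acylindrical. Each piece thus has a unique complete
hyperbolic metric of finite volume whose boundary consists of totally geodesic
thrice-punctured spheres. It is the convex core of a maximally cusped manifold
(see \cite{KMS} and \cite[Section 2]{FSV}).

Regard $\gamma_i$ as an element of $\pi_1(S)$. The two lifted pairs of pants
adjacent to its axis have stabilizers $\langle\gamma_i,h_i\rangle$ and
$\langle\gamma_i,h_i'\rangle$, where $h_i,h_i'$ are peripheral in these pants
and are chosen once and for all. Let $\rho:\pi_1(S)\to\mathrm{PSL}_2(\mathbb C)$
be the holonomy of a piece, conjugated so that $\rho(\gamma_i)$ is the
translation by $1$. The $i$-th {\em parameter} of the piece is the difference
of parabolic fixed points
\begin{equation}\label{param}
\fix\rho(h_i')-\fix\rho(h_i)\;.
\end{equation}
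Near infinity, the lifted piece is the slab between the two vertical planes
which are parallel to the real axis and pass through these points. We orient
$\gamma_i$ so that \eqref{param} has positive imaginary part for pieces lying
above $S$. The vectors of parameters of $Q(\phi)$ and $H(\phi)$ are denoted by
$z(\phi)$ and $\zeta(\phi)$.

A Dehn twist about $\gamma_i$ conjugates $h_i'$ by $\gamma_i^{\pm1}$ relative
to $h_i$. Let $\tau$ be the product of one twist about each curve of $P$, with
directions chosen so that
\begin{equation}\label{twist}
z_i(\tau^t\phi)=z_i(\phi)+t\;,\qquad\zeta_i(\tau^t\phi)=\zeta_i(\phi)+t
\qquad(t\in\mathbb Z)\;.
\end{equation}

Consider a factorization $\phi=\phi_0\phi_1\cdots\phi_r$. On $r$ parallel
copies of $S$ in $N(\phi)$, called {\em levels}, remove the multicurves
$\phi_0\cdots\phi_{j-1}P$, $1\le j\le r$. What remains is the union of the
mirror image of $H(\phi_0^{-1})$ and of
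$Q(\phi_1),\ldots,Q(\phi_{r-1}),H(\phi_r)$. In the same way a factorization
$\phi_1\phi_2$ of a conjugate of $\phi$ gives two levels in $T(\phi)$, with
pieces $Q(\phi_1)$ and $Q(\phi_2)$. When all the pieces are defined, we attach
to the $i$-th curve of each level the {\em slope}
\begin{equation}\label{slope}
\omega=z'_i-\overline{z''_i}\;.
\end{equation}
Here $z'$ is the parameter of the factor following the level, and $z''$ is the
parameter of the inverse of the factor preceding it. One uses $\zeta$ for
handlebodies and $z$ for products.

The next three lemmas are proved in Appendix \ref{A}. We write
$\sys_*M=\min(\sys M,\eps_1)$, with $\eps_1$ as in the first of them.

\begin{lemma}\label{fill}
There is a universal $\eps_1>0$, and for each $J\in(1,2]$ there is $L\ge1$,
with the following property. Let $M=N(\phi)$ or $T(\phi)$ be decomposed as
above, with at most five levels, and suppose that all the slopes satisfy
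$|\omega|\ge L$. Then $M$ is hyperbolic, and each removed curve is represented
by a geodesic whose length $\ell$ satisfies
\begin{equation}\label{core}
\ell\asymp\frac{\im\omega}{|\omega|^2}\;,\qquad\text{with}\quad\im\omega\ge c\;.
\end{equation}
If $m$ is the minimum of $\eps_1$, of these lengths and of the systoles of the
pieces, then
$$
J^{-1}m\le\sys_*M\le Jm\;.
$$
\end{lemma}

The contribution of a handlebody will be measured by
$$
y(\phi)=\log\max\left\{\frac1{\sys H(\phi)}\;,\ \max_{i}
\frac{(1+|\zeta_i(\phi)|)^2}{1+\im\zeta_i(\phi)}\right\}\ \ge0\;.
$$

\begin{lemma}\label{white}
Whenever $H(\phi)$ is defined, $y(\phi)\le C(|\phi|+1)$.
\end{lemma}

\begin{lemma}\label{shear}
For every $\lambda$ in the Gromov boundary $\partial\Curves$ there are a
neighbourhood $U$ of $\lambda$ in $\Curves\cup\partial\Curves$ and a number $Z$
such that $\phi o\in U$ implies $d(P,\phi P)\ge4$ and $|z_i(\phi)|\le Z$ for
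all $i$.
\end{lemma}

We need the following facts about the walk. There is $\alpha>0$ such that
\begin{equation}\label{drift}
\Prob\big(d(o,w_jo)<\alpha j\big)\le Ce^{-cj}\;,\qquad
\Prob\big(d(\Discs,w_j\Discs)<\alpha j\big)\le Ce^{-cj}\;,
\end{equation}
see \cite{Ma12} and \cite{MS} respectively. Also, $w_jo$ converges almost
surely to a point of $\partial\Curves$ \cite{Ma11}. The law of the limit is
$\mu$-stationary, so its support is invariant under $\Mod$. We fix $\lambda$ in
this support, and take $U$ and $Z$ from Lemma \ref{shear}.

Fix $J$ and the corresponding $L$, and put
$$
t_1=\lceil L+2Z\rceil\;,\qquad t_0=p(2t_1+1)\;,\qquad t_2=t_0+t_1\;,\qquad
U^*=\bigcup_{t=0}^{t_0}\tau^tU\;.
$$
For each $\zeta\in\mathbb C^p$, let $t(\zeta)$ be the least integer $t\ge0$
such that
\begin{equation}\label{choice}
|\zeta_i-t|\ge t_1\qquad\text{for all } i\;.
\end{equation}
Each coordinate excludes at most $2t_1+1$ integers, so $t(\zeta)\le t_0$. Thus
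a fixed finite set of twists serves for all handlebodies.

\begin{lemma}\label{test}
There are an integer $j_0$, a number $q>0$ and sets $A_t\subset\Mod$,
$0\le t\le t_2$, with the following properties. Say that a sequence
$(u_1,u_2,\ldots)$ in the support of $\mu$ {\em passes the $t$-test up to}
$m\in[j_0,\infty]$ if
$$
u_1\cdots u_{j_0}\in A_t\qquad\text{and}\qquad
d(o,u_1\cdots u_jo)\ge\alpha j\quad\text{for } j_0\le j\le m\;.
$$
Then $(s_1,s_2,\ldots)$ passes the $t$-test up to $\infty$ with probability at
least $q$. If a sequence passes it up to $m<\infty$, then
$u_1\cdots u_mo\in\tau^tU$, and hence $|z_i(u_1\cdots u_m)-t|\le Z$ for all
$i$.
\end{lemma}

\begin{proof}
Gromov products are based at $o$. Let $\delta$ be a hyperbolicity constant for
them on $\Curves\cup\partial\Curves$. Choose $R$ so that
$(x\,|\,\tau^t\lambda)\ge R$ implies $x\in\tau^tU$ for all $t\le t_2$, and let
$$
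A_t=\{\phi:\ (\phi o\,|\,\tau^t\lambda)\ge R+\delta\}\;.
$$
As $\tau^t\lambda$ lies in the support of the limit law,
$\liminf_j\Prob(w_j\in A_t)>0$. By \eqref{drift}, the probability that
$d(o,w_jo)<\alpha j$ for some $j\ge j_0$ tends to zero as $j_0\to\infty$. This
gives the first assertion for all large $j_0$.

Put $x_j=u_1\cdots u_jo$. The steps are bounded, so the test gives
$(x_j\,|\,x_{j+1})\ge\alpha j-C$ for $j_0\le j<m$. For small $\theta>0$, the
chain inequality for visual metrics yields, when $m>j_0$,
$$
e^{-\theta(x_{j_0}|x_m)}\le C\sum_{j=j_0}^{m-1}e^{-\theta(x_j|x_{j+1})}
\le Ce^{-\theta\alpha j_0}\;.
$$
If $j_0$ is large we get $(x_{j_0}\,|\,x_m)\ge R+\delta$, and therefore
$(x_m\,|\,\tau^t\lambda)\ge R$. The bound on $z_i$ follows from \eqref{twist}
and Lemma \ref{shear}.
\end{proof}

We can now cut off a handlebody. Let $u=(u_1,u_2,\ldots)$ be independent with
law $\mu$, and let $v_k=u_1\cdots u_k$. Call an index $k\ge0$ {\em $m$-good} if
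$H(v_k^{-1})$ is defined and $(u_{k+1},u_{k+2},\ldots)$ passes the
$t(\zeta(v_k^{-1}))$-test up to $m$. Let $\kappa$ be the least $\infty$-good
index, and set
$$
Y=y(v_\kappa^{-1})\;.
$$
For $K\ge j_0$, let $\kappa^K$ be the least $K$-good index in $[0,K]$ and set
$Y^K(u)=y(v_{\kappa^K}^{-1})$. If there is no such index, set
$\kappa^K=\infty$ and $Y^K(u)=0$. Note that $Y^K$ depends only on
$u_1,\ldots,u_{2K}$.

\begin{lemma}\label{end}
We have
$$
\Prob(\kappa>k)\le Ce^{-ck}\;,\qquad\Prob(Y>x)\le Ce^{-cx}\;,\qquad
\Prob(\kappa^K\neq\kappa)\le Ce^{-cK}\;.
$$
\end{lemma}

\begin{proof}
Since $d(P,v_j^{-1}\Discs)\ge d(\Discs,v_j\Discs)-C$, it follows from
\eqref{drift} that $H(v_j^{-1})$ is defined for all
$j\ge k_0=\lceil k/2\rceil$, outside an event of probability $Ce^{-ck}$.

We make successive trials, starting at $k_0$. At time $k_i$ we stop if
$H(v_{k_i}^{-1})$ is not defined. Otherwise we run the test it prescribes. If
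this test first fails after $j$ steps, we put $k_{i+1}=k_i+j$. The $k_i$ are
stopping times. Given the past, a trial fails with probability at most $1-q$,
and it fails after exactly $j$ steps with probability at most $Ce^{-cj}$. Hence
for some $\theta>0$
$$
\mathbb E\big(e^{\theta(k_i-k_0)};\ k_i\text{ is defined}\big)\le(1-q/2)^i\;.
$$
So the procedure terminates almost surely, and the probability that some $k_i$
exceeds $k$ is at most $2q^{-1}e^{-\theta(k-k_0)}$. This proves the first
bound. The second follows by Lemma \ref{white}.

If $\kappa\le K$ and $\kappa^K\ne\kappa$, a test started in $[0,K]$ fails after
more than $K$ steps. By \eqref{drift} this has probability at most
$C(K+1)e^{-cK}$.
\end{proof}

Product pieces are controlled by the following estimate, proved in Appendix
\ref{B}.

\begin{lemma}\label{product}
For all $m\ge1$ and $x>0$,
$$
\Prob\big(w_mo\in U^*,\ w_m^{-1}o\in U^*,\ \sys Q(w_m)<x^{-2}\big)
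\le Cme^{-cx}\;.
$$
\end{lemma}

From now on $n$ is large and $K=K_n=\lceil\log^2n\rceil$. We denote by $\eta_n$
any quantity bounded by $Ce^{-c\log^2n}$. Put
$$
Y_n^-=Y^K(s_1,s_2,\ldots)\;,\quad Y_n^+=Y^K(s_n^{-1},s_{n-1}^{-1},\ldots)\;,
\quad Y_n=\max(Y_n^-,Y_n^+)\;.
$$
By Lemma \ref{end} and the symmetry of $\mu$, for every $x$
\begin{equation}\label{close}
\big|\Prob(Y_n^\pm>x)-\Prob(Y>x)\big|\le\eta_n\;.
\end{equation}

\begin{proposition}\label{main}
There is an event $G_n$, with $\Prob(G_n^c)\le\eta_n$, on which $N_n$ and $T_n$
are hyperbolic and
\begin{equation}\label{compare}
J^{-1}\le\frac{\sys_*N_n}{\min(\sigma_n,r_n,e_n)}\le J\;,\qquad
J^{-1}\le\frac{\sys_*T_n}{\min(\sigma_n,r'_n)}\le J\;.
\end{equation}
Here $\sigma_n,r_n,r'_n,e_n$ are positive random variables defined on $G_n$,
such that $e_n\asymp e^{-Y_n}$ and, for all $x>0$,
\begin{align}
\Prob\big(G_n,\ \sigma_n<x^{-2}\big)&\le CK^4ne^{-cx}\;,\label{long}\\
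\Prob\big(G_n,\ \min(r_n,r'_n)<x^{-2}\big)&\le CK^6e^{-cx}\;.\label{short}
\end{align}
\end{proposition}

\begin{proof}
In this proof the word $s_1,\ldots,s_n$ is extended periodically. Call $i$ a
{\em cut} if $(s_{i+1},s_{i+2},\ldots)$ passes the $t_1$-test up to $K$ and
$(s_i^{-1},s_{i-1}^{-1},\ldots)$ passes the $0$-test up to $K$. Let $G_n$ be
the event that the following three conditions hold.
\begin{itemize}
\item[(i)] $d(o,s_{i+1}\cdots s_{i+j}o)\ge\alpha j$ for all $i$ and all
$K\le j\le n$.
\item[(ii)] $\kappa^K$ is finite for $(s_1,s_2,\ldots)$ and for
$(s_n^{-1},s_{n-1}^{-1},\ldots)$. Its two values are denoted by $a$ and $n-b$.
\item[(iii)] Each of the intervals $[4K,4K^2]$ and $[n-4K^2,n-4K]$ contains a
cut. The first cuts in them are denoted by $a'$ and $b'$.
\end{itemize}
Any $j\le n$ cyclically consecutive steps are independent, so (i) fails with
probability at most $Cne^{-cK}$. Lemma \ref{end} deals with (ii). An index is a
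cut with probability at least $q^2$, and this event depends on $2K$ consecutive
steps. Hence (iii) fails with probability at most $2(1-q^2)^K$. Thus
$\Prob(G_n^c)\le\eta_n$.

On $G_n$ we decompose $N_n$ at the four times $a<a'<b'<b$, and $T_n$ at the two
times $a',b'$. By (i), every test passed up to $K$ is passed up to $n$. Each
product factor $\phi$ has between $K$ and $n$ letters, and passes a test from
each of its two ends. By Lemma \ref{test}, $\phi^{\pm1}o\in U^*$, so all the
pieces are defined.

At $a'$ and $b'$, in either manifold, the slopes satisfy $|\omega-t_1|\le2Z$.
Hence $L\le|\omega|\le C$. At $a$ and $b$, let $\zeta$ be the parameter of the
adjacent handlebody. The product side has its parameters within $Z$ of
$t(\zeta)$, so \eqref{choice} gives $|\omega|\ge t_1-Z\ge L$. Lemma \ref{fill}
therefore applies to both manifolds.

By \eqref{core}, the curves removed at $a'$ and $b'$ have lengths at least $c$.
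At $a$ and $b$ the product parameters are bounded, while $|\omega|\ge1$ and
$\im\omega\ge\max(c,\im\zeta_i)$. Consequently
$$
|\omega|\asymp1+|\zeta_i|\;,\qquad\im\omega\asymp1+\im\zeta_i\;.
$$
Let $e_n$ be the minimum of the systoles of the two handlebodies and of the
lengths of the curves removed at $a$ and $b$. Then $e_n\asymp e^{-Y_n}$, by
\eqref{core} and the definition of $y$.

Let $\sigma_n$ be the systole of $Q(s_{a'+1}\cdots s_{b'})$, which is a piece
of both manifolds. Let $r_n$ and $r_n'$ be the minima of all the remaining
terms in Lemma \ref{fill}, for $N_n$ and $T_n$ respectively. Then
\eqref{compare} holds. The terms defining $r_n$ and $r_n'$ are either at least
$c$, or are systoles of product pieces with at most $8K^2$ letters. Every
product piece has at most $CK^4$ possible pairs of endpoints. Summing Lemma
\ref{product} over these pairs gives \eqref{long} and \eqref{short}.
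\end{proof}

In particular $\Prob(\sys T_n<1/n)\le\eta_n$, as announced in the introduction.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $x=\sqrt{\log n}$ in \eqref{short}, and use \eqref{close} and Lemma
\ref{end} with $x=\log\log n$. Together with \eqref{ST}, this shows that with
probability tending to one $G_n$ holds and
$$
\min(r_n,r_n',e_n)\ge\frac{c}{\log n}\;,\qquad\sys T_n\le\frac{C_0}{\log^2n}\;.
$$
For large $n$, the second minimum in \eqref{compare} must then be $\sigma_n$,
and $\sigma_n\le2C_0/\log^2n$. So the first minimum is also $\sigma_n$, both
systoles are less than $\eps_1$, and
$$
J^{-2}\le\frac{\sys N_n}{\sys T_n}\le J^2\;.
$$
Since $J\in(1,2]$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

We take $J=2$. If $c_1>0$ is small enough, \eqref{long} and \eqref{short} give
\begin{equation}\label{bulk}
\Prob\left(G_n,\ \min(\sigma_n,r_n,r_n')<\frac{2c_1}{\log^2n}\right)
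\le Cn^{-2}\;.
\end{equation}
Let $1/n\le\eps\le c_1/\log^2n$. From \eqref{compare}, \eqref{close} and Lemma
\ref{end} we obtain
$$
\Prob(\sys N_n<\eps)\le\eta_n+Cn^{-2}+2\,\Prob\big(Y>\log(1/\eps)-C\big)
\le C\eps^c\;.
$$
As $\eps$ is small, the prefactor can be absorbed in the exponent. This is the
upper bound of Theorem \ref{t2}.

\bigskip

The lower bound rests on the following construction.

\begin{lemma}\label{fibonacci}
There are $\psi\in\Mod$ and $k_*$ such that, if $d(\Discs,\phi\Discs)\ge4$ and
$k\ge k_*$, at least one of the manifolds $N(\phi\psi^k)$, $N(\phi\psi^{-k})$
is hyperbolic with systole at most $C3^{-k}$.
\end{lemma}

\begin{proof}
Write the standard handlebody as the union of a solid torus $V$ and a
handlebody of genus $g-1$, meeting along a disc $\Delta$. Let $\psi$ be
supported in the one-holed torus $\partial V\setminus\Delta$, and let it act on
$H_1(\partial V)$, in a basis formed by the meridian $\mathfrak m$ and a
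longitude, by the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

Let $W$ be the compression body obtained by removing an open neighbourhood of
the core of $V$. What remains of $V$ is $\partial V\times[0,1]$. Thus $\psi$
extends to a homeomorphism of $W$, which acts by the same matrix on the inner
torus.

Let $X$ be the exterior of this core in the upper handlebody of $N(\phi)$. By
the previous paragraph, $N(\phi\psi^{\pm k})$ are the Dehn fillings of $X$
along the two slopes $\psi^{\pm k}\mathfrak m$. The surface $S$ is a Heegaard
surface of $X$. Its distance is at least $4$, because the disc set of $W$ is
contained in $\Discs$. A compact orientable 3-manifold with an essential
sphere, disc, annulus or torus has only splittings of distance at most $2$
\cite{He,Sc}. By Thurston's hyperbolization theorem, the interior of $X$ is
therefore hyperbolic with one cusp.

The intersection number of the two slopes is the Fibonacci number
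$F_{4k}\ge3^k$. On a flat torus of unit area, the product of the lengths of two
slopes is at least their intersection number. So one of the two has normalized
length at least $3^{k/2}$, whatever the shape of the cusp. Theorem \ref{HKBB}
and formula \eqref{NZ} of Appendix \ref{A} conclude the proof.
\end{proof}

Choose $l$ such that $p_0=\Prob(w_l=\psi)=\Prob(w_l=\psi^{-1})>0$. For $\eps$
as above, let $k$ be the least integer for which the bound of Lemma
\ref{fibonacci} is less than $\eps$. For large $n$ we have
$k_*\le k\le C\log(1/\eps)\le C\log n$. By \eqref{drift}, the element
$\phi=w_{n-lk}$ satisfies $d(\Discs,\phi\Discs)\ge4$ with probability at least
$1/2$. Given $\phi$, the last $lk$ steps multiply to $\psi^{\pm k}$, with the
sign provided by the lemma, with probability at least $p_0^k$. Hence
$$
\Prob(\sys N_n<\eps)\ge p_0^k/2\ge\eps^C\;,
$$
and Theorem \ref{t2} is proved.

\bigskip

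We turn to \eqref{law}, and first express $\beta$ in terms of $Y$. Let $G_n'$
be the part of $G_n$ where $\min(\sigma_n,r_n)\ge(\log n)^{-4}$. By
\eqref{long} and \eqref{short}, its complement has probability at most
$\eta_n$. On $G_n'$,
\begin{equation}\label{sandwich}
Y_n-C\le\log(1/\sys_*N_n)\le\max(Y_n,4\log\log n)+C\;.
\end{equation}
With \eqref{close}, this gives for large $n$
$$
\Prob(Y>\log n+C)-\eta_n\le\Prob(\sys N_n<1/n)\le2\,\Prob(Y>\log n-C)+\eta_n\;.
$$
The error $\eta_n$ is smaller than every power of $n$, the middle term is at
least $n^{-C}$, and the tail of $Y$ is monotone. Therefore
\begin{equation}\label{betaY}
\beta=\liminf_{x\to\infty}\frac{-\log\Prob(Y>x)}{x}\;.
\end{equation}
By the Borel--Cantelli lemma, almost surely $G_n'$ holds for all large $n$. In
view of \eqref{sandwich}, it is enough to prove that almost surely
$\limsup_nY_n/\log n=1/\beta$.

Let $0<\beta'<\beta''<\beta$. For large $n$, \eqref{close} and \eqref{betaY}
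give
$$
\Prob\big(Y_n>(\log n)/\beta'\big)\le2n^{-\beta''/\beta'}+\eta_n\;.
$$
This is summable, so the upper limit is at most $1/\beta$.

Now let $\delta>0$. By \eqref{betaY} there is a sequence of values
$x\to\infty$ with $\Prob(Y>x)\ge e^{-(\beta+\delta)x}$. For such an $x$, put
$m=\lceil e^{(\beta+2\delta)x}\rceil$. If $x$ is large, \eqref{close} yields
$$
\Prob(Y_n^+>x)\ge\tfrac12e^{-(\beta+\delta)x}\qquad(m\le n\le2m)\;.
$$
The variable $Y_n^+$ depends only on the last $2K_n$ steps up to time $n$. So
the variables $Y_n^+$ are independent when $n$ runs through a progression of
step $2K_{2m}\le Cx^2$ in $[m,2m]$. It follows that
$$
\Prob\Big(\max_{m\le n\le2m}Y_n^+\le x\Big)\le
\exp\big(-c\,e^{\delta x}/x^2\big)\longrightarrow0\;.
$$
Almost surely, then, this maximum exceeds $x$ for infinitely many $x$ in our
sequence. Since $x/\log(2m)\to1/(\beta+2\delta)$ and $\delta$ is arbitrary,
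\eqref{law} follows.

\bigskip

We next prove \eqref{envelope}. The bound for $T_n$ follows from
\eqref{compare}, \eqref{bulk} and the Borel--Cantelli lemma. The lower bound on
the upper limit for $N_n$ follows from Theorem \ref{t1}, because events whose
probability tends to one occur infinitely often almost surely.

For the upper bound we add a fifth level. Choose $l'$ with
$p_1=\Prob(w_{l'}=\tau)>0$, and let $t=\lfloor c_2\log n\rfloor$, with $c_2$ so
small that $p_1^t\ge n^{-1/2}$. Consider the indices $i\in[n/3,2n/3]$ such that
$s_{i+1}\cdots s_{i+l't}=\tau^t$ and both sequences
$$
(s_i^{-1},s_{i-1}^{-1},\ldots)\;,\qquad(s_{i+l't+1},s_{i+l't+2},\ldots)
$$
pass the $0$-test up to $K$. For a given $i$ this has probability at least
$q^2n^{-1/2}$, and it depends on at most $3K$ consecutive steps. The
probability that there is no such $i$ is thus at most $\exp(-c\sqrt n/K)$,
which is summable.

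If there is one and $G_n$ holds, decompose $N_n$ at $a,a',i,b',b$. By condition
(i) and Lemma \ref{test}, the pieces are defined and the slopes at the four old
levels still satisfy $|\omega|\ge L$. At the new level \eqref{twist} gives
$|\omega-t|\le2Z$, and in particular $\im\omega\le2Z$. By Lemma \ref{fill},
$\sys N_n\le C/t^2\le C/\log^2n$. This proves \eqref{envelope}.

Finally, let $f$ be a positive sequence. If $\liminf_nf(n)\log^2n>0$, then
\eqref{law} shows that $\liminf_n\sys N_n/f(n)=0$ almost surely. Otherwise, by
Theorem \ref{t1}, the ratio $\sys N_n/f(n)$ tends to infinity in probability
along a subsequence, and its upper limit is almost surely infinite. This ends
the proof of Theorem \ref{t3}.

\appendix
\section{Appendix: Systoles of long Dehn fillings}\label{A}

The normalized length of a slope on a flat torus is its length divided by the
square root of the area. Fix a sufficiently small Margulis constant $\eps_0$.
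By cusps and tubes we mean the components of the $\eps_0$-thin part. The tube
about a geodesic of small length $\ell$ has radius \cite{Me}
\begin{equation}\label{radius}
R\ge\tfrac12\log(1/\ell)-C\;.
\end{equation}
We use the following theorem of Hodgson--Kerckhoff \cite{HK05,HK08} and
Brock--Bromberg \cite{BB} (see also \cite{Mag}).

\begin{theorem}\label{HKBB}
For all $J>1$ and $k\ge1$ there is $L_0$ with the following property. Let $X$
be a complete orientable hyperbolic 3-manifold of finite volume with at most
$k$ cusps. Let $M$ be obtained by filling each cusp along a slope of normalized
length at least $L_0$. Then $M$ is hyperbolic, and the cores of the filling are
geodesics with tubes of radius at least $1$. Moreover there is a
$J$-bilipschitz diffeomorphism $F$ from $X$ minus its cusps onto $M$ minus
these tubes, which takes the filling slopes to the meridians.
\end{theorem}

The boundary of a tube of radius $R$ and core length $\ell$ has area
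$2\pi\ell\sinh R\cosh R$, and its meridian has length $2\pi\sinh R$. The square
of the normalized length of the meridian is thus $2\pi\tanh R/\ell$. If
$J\le2$ and a filling slope has normalized length $\hat L$, restricting $F$ to
the corresponding boundary torus gives
\begin{equation}\label{NZ}
\ell\asymp\hat L^{-2}\;.
\end{equation}

\begin{proof}[Proof of Lemma \ref{fill}]
Thrice-punctured spheres are rigid. The pieces therefore glue isometrically to
a complete hyperbolic manifold $X$ of finite volume, which is the complement in
$M$ of the removed curves.

Consider the cusp of the curve $\gamma_i$ on some level. Let $\rho_+$ and
$\rho_-$ be the holonomies of the pieces above and below. Normalize them to
agree on $\langle\gamma_i,h_i\rangle$, with $\gamma_i$ acting as the
translation by $1$. The meridian of $\gamma_i$ crosses it along an arc pushed
to one side, and returns along the same arc pushed to the other side. Up to
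orientation, it therefore conjugates $\rho_-(h_i')$ to $\rho_+(h_i')$, and it
is the translation by
$$
\fix\rho_+(h_i')-\fix\rho_-(h_i')\;.
$$
Seen from this level, the lower piece is the mirror image of the piece of the
inverse factor, and reflection replaces the parameters by their complex
conjugates. So this translation is the number $\omega$ of \eqref{slope}. The
cusp lattice is $\mathbb Z+\omega\mathbb Z$, and the meridian has
$$
\hat L^2=\frac{|\omega|^2}{\im\omega}\ge|\omega|\;.
$$
We take $L=\max(1,L_0^2)$, with $L_0$ given by Theorem \ref{HKBB} for $5p$
cusps. Then $M$ is hyperbolic, and \eqref{NZ} gives the first part of
\eqref{core}.

On the torus bounding the cusp, the length of $\gamma_i$ equals the area of an
embedded cusp neighbourhood in a thrice-punctured sphere, so it is at most
$2\pi$. The torus has area at least $c\eps_0^2$. Since $\im\omega$ is this area
divided by the squared length of $\gamma_i$, we get $\im\omega\ge c$.

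Every point of a thrice-punctured sphere is within bounded distance of a
peripheral loop of length less than $\eps_0$. Hence the gluing surfaces lie
within a universal distance of the cusps of $X$. By \eqref{radius} we can
choose $\eps_1<\min(\eps_0,1)/4$ so small that a closed geodesic of length at
most $2\eps_1$ has a tube whose radius exceeds both this distance and $1$. In
$X$, such a geodesic misses the gluing surfaces, so it lies in a piece.

Let $\gamma$ be a closed geodesic of length $\ell\le\eps_1$ in a piece. It is
at distance at least $1$ from the cusps. So the loop $F(\gamma)$ has length at
most $J\ell$, and is at distance at least $1/2$ from the tubes of the cores. If
it were null-homotopic in $M$, geodesic coning in $\mathbb H^3$ would contract
it within its $\eps_1$-neighbourhood. Applying $F^{-1}$, we would find that
$\gamma$ is null-homotopic in $X$, which is false. Thus $\sys M\le J\ell$. The
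cores are themselves geodesics of $M$, and we conclude that $\sys_*M\le Jm$.

Conversely, suppose that a shortest geodesic $\gamma$ of $M$ has length
$\ell\le\eps_1$. If it is a core, then $m\le\ell$. Otherwise it is disjoint
from the tubes of the cores. Then $F^{-1}(\gamma)$ is an essential loop of $X$,
of length at most $J\ell<\eps_0$, lying outside the cusps. It must lie in a
tube, whose geodesic has length at most $J\ell\le2\eps_1$ and so lies in a
piece. In all cases $m\le J\sys_*M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{white}]
We use White's theorem \cite[Theorem 5.9]{Wh} (see also
\cite[Section 9]{AL}): the diameter of a closed hyperbolic 3-manifold is at
most a universal constant times the length of any presentation of its
fundamental group.

Fix $\chi\in\Mod$ such that $H(\chi)$ is defined. As in \eqref{choice}, there
is an integer $0\le t\le C$ such that all the numbers
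$$
\omega_i=\zeta_i(\phi)-\overline{\zeta_i(\chi)}-t
$$
have modulus at least $L$. They are the slopes of
$M=N\big((\tau^t\chi)^{-1}\phi\big)$, decomposed at one level. We have
$|\omega_i|\asymp1+|\zeta_i(\phi)|$ and
$\im\omega_i\asymp1+\im\zeta_i(\phi)$. By Lemma \ref{fill}, $M$ is hyperbolic
and $\sys_*M\le Ce^{-y(\phi)}$. By \eqref{radius}, its diameter is at least
$y(\phi)/2-C$.

On the other hand, stacking one fixed triangulated product for each letter
gives a triangulation of $M$ with at most $C(|\phi|+1)$ tetrahedra. This yields
a presentation of length at most $C(|\phi|+1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shear}]
The condition on the distance holds in every small enough neighbourhood of
$\lambda$. If the lemma failed, there would be $\phi_j$ with
$\phi_jo\to\lambda$ and $|z_i(\phi_j)|\to\infty$ for some $i$.

By Klarreich's theorem \cite{Kl}, $\lambda$ is a minimal filling lamination.
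Moreover, along a subsequence, suitable multiples of the curves $\phi_jo$
converge to a nonzero measured lamination $\xi$ supported on $\lambda$. Every
nonzero measured lamination has positive intersection with $\xi$ or with $P$,
so these two bind $S$.

We apply Thurston's double limit theorem, in the form of
\cite[Section 6]{Th}. It states that a sequence of discrete faithful
representations of $\pi_1(S)$ has a convergent subsequence, up to conjugacy, if
the lengths of two sequences of measured laminations converging to a binding
pair stay bounded. In $Q(\phi_j)$ both $P$ and $\phi_jo$ are parabolic, and so
have length zero. Hence a subsequence of the holonomies converges.

The limit $\rho$ is discrete and faithful, and $\rho(\gamma_i)$, $\rho(h_i)$,
$\rho(h_i')$ are parabolic. The last two do not commute with the first, so they
do not share its fixed point. The expression \eqref{param} is therefore finite
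at $\rho$, and it is the limit of $z_i(\phi_j)$ along the subsequence. This is
a contradiction.
\end{proof}

\section{Appendix: A deviation estimate for product pieces}\label{B}

We prove Lemma \ref{product}. The idea is that if pieces with a very short
geodesic were too likely, one of them would be seen in a long random mapping
torus, contradicting \eqref{ST}.

Put $U'=\tau^{t_2}U$ and $q_1=q^2/2$. We first claim that for all large $h$
\begin{equation}\label{twoends}
\Prob\big(w_ho\in U',\ w_h^{-1}o\in U'\big)\ge q_1\;.
\end{equation}
Let $k\ge j_0$ and $h\ge2k$. With probability at least $q^2$, both
$(s_1,s_2,\ldots)$ and $(s_h^{-1},s_{h-1}^{-1},\ldots)$ pass the $t_2$-test up
to $k$. By \eqref{drift}, the probability that one of these tests first fails
between $k$ and $h$ is at most $Ce^{-ck}$. Fixing $k$ large and using Lemma
\ref{test} gives the claim.

Denote by $\pi$ the probability in Lemma \ref{product}, and fix $c_3>0$ with
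$2c_3^2<C_0^{-1}$. Put
$$
r=\lfloor e^{c_3x}/m\rfloor\;,\qquad n=rm\;.
$$
We may assume that $x$ is large and $r\ge2$, since otherwise the desired bound
is trivial for a suitable $C$. Then $e^{c_3x}/2\le n\le e^{c_3x}$ and
$n-m\ge n/2$.

Split $s_1,\ldots,s_n$ into $r$ blocks of length $m$. Let $\phi_i$ be the
product of the $i$-th block, and let $\chi_i$ be the product of the other
blocks in cyclic order, so that $w_n$ is conjugate to $\phi_i\chi_i$. Define
$$
B_i=\big\{\phi_i^{\pm1}o\in U^*,\ \sys Q(\phi_i)<x^{-2}\big\}\;,\qquad
B_i'=B_i\cap\big\{\chi_i^{\pm1}o\in U'\big\}\;.
$$
The events $B_i$ are independent, and $\chi_i$ is independent of $\phi_i$. With
\eqref{twoends} this gives
$$
\Prob(B_i')\ge q_1\pi\;,\qquad\Prob(B_i'\cap B_j')\le\pi^2\quad(i\ne j)\;.
$$

On $B_i'$, decompose $T_n$ into $Q(\phi_i)$ and $Q(\chi_i)$. The parameters of
$\phi_i^{\pm1}$ are within $Z$ of $[0,t_0]$, and those of $\chi_i^{\pm1}$ are
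within $Z$ of $t_2$. So all the slopes have modulus at least $t_1-2Z\ge L$. For
large $x$, Lemma \ref{fill} then gives
$$
\sys T_n\le2x^{-2}<\frac{C_0^{-1}}{\log^2n}\;.
$$
By \eqref{ST}, the probability of the union of the $B_i'$ tends to zero as
$x\to\infty$, uniformly in $m$. Take $x$ so large that it is less than
$q_1^2/4$. In particular $\pi<q_1/4$.

Suppose that $r\pi\ge q_1/2$. Then some $r'\le r$ satisfies
$q_1/2\le r'\pi\le q_1$, and Bonferroni's inequality yields
$$
\Prob\Big(\bigcup_{i\le r'}B_i'\Big)\ge r'\pi q_1-\frac{(r'\pi)^2}{2}
\ge\frac{q_1^2}{4}\;.
$$
This is a contradiction. Hence $\pi\le1/r\le2me^{-c_3x}$, which proves the
lemma.

\end{document}
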